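\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qp}{\Q_p}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\QQ}{{\mathfrak Q}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\An}{A^{\natural}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\mug}{\mu_{\mathrm{gal}}}
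\newcommand{\st}{\mathrm{st}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{On the Breuil--M\'ezard Formula in Non-regular Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Breuil--M\'ezard formula for potentially crystalline
deformation rings of $G_{\Qp}$ cannot hold for any non-regular set of
Hodge--Tate weights, in any dimension. Over an arbitrary $p$-adic field
with $p$ odd, we show that a Barsotti--Tate Hodge type satisfies the
crystalline and semistable formulas if and only if it is regular. The main
tool is a constant term formula, which extracts the cycles of a Levi
subgroup from the special fibre of a deformation ring. It holds for all
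primes, weights, and inertial types, including wild ones.
\end{abstract}
\maketitle

\section{Introduction}

The conjectures of Conrad, Diamond, and Taylor \cite{CDT}, proved by Savitt
\cite{Sav}, describe the two-dimensional potentially Barsotti--Tate
deformation rings of $G_{\Qp}$ of tame type. In the form given to them by
Breuil and M\'ezard \cite{BM}, they say that the multiplicity of such a ring
is a linear function of the reduction mod $p$ of a representation of
$\GL_2(\Z_p)$. Gee and Kisin \cite{GK} proved this for all inertial types
and all $p$-adic fields with $p$ odd. Other regular weights are treated in
\cite{Kis09, Pas, FL, BLL}, among many papers.

In dimension greater than two a potentially Barsotti--Tate representation,
such as the Tate module of an abelian surface with potentially good
reduction, never has regular weights. What should replace the conjecture for
non-regular weights is an open question, raised for instance by Bartlett
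\cite{Bar1}. The papers \cite{BBH, Bar1, KLS} describe certain crystalline
loci of non-regular weight and the inclusions among them. Here we fix the
weight and let the inertial type vary.

Let $K/\Qp$ be an extension of degree $d$, with residue field $k$ of
cardinality $q$. A \emph{Hodge type} $\lambda$ of rank $n$ is a family of
multisets $\lambda_\kappa$ of $n$ integers, indexed by the embeddings
$\kappa:K\to\overline{\Q}_p$. It is \emph{regular} if no $\lambda_\kappa$ has
a repeated element, and \emph{Barsotti--Tate} if all its elements are $0$ or
$1$. Given an inertial type $\tau$ and a representation
$\rhobar:G_K\to\GL_n(\overline{\F}_p)$, let $R(\lambda,\tau,\rhobar)$ be the
ring of potentially crystalline lifts of $\rhobar$ of type $(\lambda,\tau)$.
Let $\mug(\lambda,\tau,\rhobar)$ be the Hilbert--Samuel multiplicity of its
special fibre. The inertial local Langlands correspondence attaches to $\tau$
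a representation $\sigma(\tau)$ of $\GL_n(\OO_K)$ (see \cite[Sec.~8.2]{EG}),
whose semisimplified reduction we denote by $\sigmabar(\tau)$. We write
$\mug^{\st}$ and $\sigma^{\st}(\tau)$ for the potentially semistable versions.

\begin{defn}\label{def:formula}
The Hodge type $\lambda$ \emph{admits a Breuil--M\'ezard formula} if there are
complex numbers $\mu_a(\rhobar)$, indexed by the irreducible
$\overline{\F}_p$-representations $a$ of $\GL_n(k)$, such that
$$\mug(\lambda,\tau,\rhobar)=\sum_a\,[\sigmabar(\tau):a]\,\mu_a(\rhobar)$$
for all $\tau$ and $\rhobar$. It admits a \emph{full} formula if these
numbers can be chosen so that the same identity also holds for $\mug^{\st}$
and $\sigma^{\st}(\tau)$.
\end{defn}

The $\mu_a(\rhobar)$ may depend on $\lambda$. The definition therefore covers
every formula in which $\sigmabar(\tau)$ is first tensored with a virtual
representation depending on the weight. In particular, the Breuil--M\'ezard
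conjecture predicts that every regular $\lambda$ admits a full formula. Our
main theorem shows that regularity is necessary.

\begin{thm}\label{thm:Qp}
Let $K=\Qp$, with $p$ and $n$ arbitrary. No non-regular Hodge type admits a
Breuil--M\'ezard formula.
\end{thm}

This is a special case of part (1) of the following result.

\begin{thm}\label{thm:general}
Let $K$ be arbitrary. The Hodge type $\lambda$ admits no Breuil--M\'ezard
formula in each of the following cases.
\begin{enumerate}
\item $\lambda$ is not regular, and the partition of $n$ formed by the
multiplicities in $\lambda_\kappa$ is independent of $\kappa$.
\item $\lambda$ is Barsotti--Tate, $n\ge 3$, and $q>2$.
\item Every $\lambda_\kappa$ has a repeated element, and
$q-1>n\sum_\kappa(\max\lambda_\kappa-\min\lambda_\kappa)$.
\end{enumerate}
\end{thm}

With a separate argument in dimension two, this settles the Barsotti--Tate
case.

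\begin{thm}\label{thm:BT}
Let $p$ be odd, and let $K$ and $n$ be arbitrary. A Barsotti--Tate Hodge type
admits a full Breuil--M\'ezard formula if and only if $n=1$, or $n=2$ and
$\lambda_\kappa=\{0,1\}$ for all $\kappa$.
\end{thm}

Only the ``only if'' part is new. The other direction is trivial for $n=1$,
and for $n=2$ it is the theorem of Gee and Kisin, as extended to the
semistable case in \cite[Sec.~8.6]{EG}.

The rings in Theorem \ref{thm:general} have no known explicit description.
We study them by means of a positive result, which holds without any
restriction on $p$, $K$, $\lambda$, or $\tau$. Fix positive integers
$n_1,\dots,n_r$ with sum $n$, distinct integers $\xi_1,\dots,\xi_r$, and a
representation $\rhobar=\rhobar_1\oplus\dots\oplus\rhobar_r$ with
$\dim\rhobar_i=n_i$. A \emph{decomposition} of $\lambda$ is a tuple
$\lambda^\bullet=(\lambda^1,\dots,\lambda^r)$ of Hodge types of ranks $n_i$
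with $\lambda_\kappa=\bigsqcup_i\lambda^i_\kappa$ for all $\kappa$. It is
\emph{regular} if each $\lambda^i$ is regular. A decomposition of $\tau$ is a
tuple $\tau_\bullet$ of isomorphism classes of inertial types of dimensions
$n_i$ with $\tau\cong\bigoplus_i\tau_i$. Put
$$e_\xi(\lambda^\bullet)=\prod_\kappa\ \prod_{i\ne j}\
\prod_{\substack{a\in\lambda^i_\kappa,\ b\in\lambda^j_\kappa\\ a>b}}
(\xi_i-\xi_j).$$
Let $Z(\lambda,\tau,\rhobar)$ and $Z(\lambda^\bullet,\tau_\bullet,\rhobar)$ be
the cycles of the special fibres of $R(\lambda,\tau,\rhobar)$ and of
$\widehat{\bigotimes}_iR(\lambda^i,\tau_i,\rhobar_i)$. The first lives on the
lifting space of $\rhobar$, and the second on the product of the lifting
spaces of the $\rhobar_i$. Define the \emph{constant term}
$$C_\xi(\lambda,\tau,\rhobar)=\sum_{\lambda^\bullet\ \mathrm{regular}}\
\sum_{\tau_\bullet}\
\frac{Z(\lambda^\bullet,\tau_\bullet,\rhobar)}{e_\xi(\lambda^\bullet)}.$$

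\begin{thm}\label{thm:CT}
The constant term is a linear function of the cycle
$Z(\lambda,\tau,\rhobar)$. That is, any finite relation
$\sum_jc_jZ(\lambda_j,\tau_j,\rhobar)=0$ with $c_j\in\C$ implies
$\sum_jc_jC_\xi(\lambda_j,\tau_j,\rhobar)=0$.
\end{thm}

Theorem \ref{thm:CTprecise} gives the linear function explicitly. The sum
over $\tau_\bullet$ is the Galois counterpart of a Jacquet module. For
example, suppose that each $\lambda_\kappa$ consists of $g$ zeros and $g$
ones, and take all $n_i=2$. Then $\lambda$ has a single regular decomposition,
and $C_\xi$ is, up to a scalar, a sum of products of $g$ of the cycles computed
in \cite{Sav, GK}. So the two-dimensional formula survives in higher dimension
as a formula for a constant term.

We outline the paper. The centre of $\prod_i\GL_{n_i}$ acts on
$R(\lambda,\tau,\rhobar)$ by conjugation. Its equivariant multiplicities, in
the sense of Rossmann and Brion \cite{Ros, Bri}, can be computed on the generic
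fibre, which is regular. Section \ref{sec:mult} adapts this classical theory
to power series rings, and Section \ref{sec:CT} proves Theorem \ref{thm:CT}.
Equivariant localization was applied to the Breuil--M\'ezard conjecture by
Bartlett \cite{Bar2} and by Feng and Le Hung \cite{FL}, and the conjugation
action at the trivial representation is used in \cite{BLL}. Those arguments
take place on affine Grassmannians or flag varieties. Ours uses no integral
model, and for this reason it applies to wild types.

In Section \ref{sec:types} we twist the summands of a type by increasingly
ramified characters of $p$-power order. This leaves the constant term
unchanged, while it multiplies a suitable combination of the
$\sigmabar(\tau)$ by an unbounded factor. Any formula therefore forces a
certain constant term to vanish. In Section \ref{sec:proofs} we show that it
does not vanish, and we treat the remaining two-dimensional case.

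\begin{remark}
We do not obtain a replacement formula for the whole cycle in non-regular
weight. Nor do we decide whether finitely many cycles suffice to describe
these special fibres, a possibility suggested in \cite{Bar1}. Our theorems show
that, in the cases they cover, the coefficients in such a description cannot be
linear in $\sigmabar(\tau)$. For $K\neq\Qp$ the non-regular Hodge types outside
Theorems \ref{thm:general} and \ref{thm:BT} remain open.
\end{remark}

Throughout, $E/\Qp$ is a finite coefficient field, with ring of integers $\OO$,
uniformizer $\varpi$, and residue field $\F$. We enlarge it freely, which does
not affect multiplicities or relations among cycles. We identify roots of unity
in $\overline{\Q}_p$ with complex roots of unity. The cyclotomic character has
Hodge--Tate weight $1$.

\section{Equivariant multiplicities}\label{sec:mult}

\subsection{Graded power series rings}

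Let $\Lambda$ be a power series ring over $\OO$ in finitely many variables,
and let $A=\Lambda[[x_1,\dots,x_m]]$. Give $\Lambda$ weight $0$, and give $x_i$
a nonzero integer weight $a_i$. Let $A_w$ be the set of power series all of
whose monomials have weight $w$, and put $\An=\bigoplus_{w\in\Z}A_w$.

The monoid of monomials of weight zero is finitely generated, so $A_0$ is a
complete local noetherian ring. Each $A_w$ is generated over $A_0$ by finitely
many monomials. Hence $\An=A_0[x_1,\dots,x_m]$ is noetherian. Put
$I=(x_1,\dots,x_m)\An$. This ideal contains all homogeneous elements of nonzero
weight, and $\An/I=\Lambda$. The preimage $\mm$ of the maximal ideal of
$\Lambda$ contains every proper homogeneous ideal, and $A$ is the $\mm$-adic
completion of $\An$.

In this section a \emph{module} is a finitely generated graded $\An$-module
$N$, and $\dim N$ means $\dim N_\mm$. We call a prime $\qq$ of $\Lambda$
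\emph{isolated} for $N$ if $(N/IN)_\qq$ has finite length, possibly zero. The
Koszul homology groups $H_i(N)=H_i(x_1,\dots,x_m;N)$ are finitely generated
graded $\Lambda$-modules, supported on the support of $N/IN$. So for isolated
$\qq$ we may define
$$P_\qq(N;z)=\frac{\sum_{i,w}(-1)^i\length\bigl(H_i(N)_{w,\qq}\bigr)z^w}
{\prod_{i=1}^m(1-z^{a_i})}\in\Q(z).$$
This is additive in short exact sequences. Write $\QQ$ for the preimage of
$\qq$ in $\An$.

\begin{lemma}\label{lem:pole}
Let $\qq$ be isolated for $N$, and let $H(s,z)$ be the Hilbert series of
$G=(\gr_IN)_\qq$, where $s$ records the $I$-adic degree and $z$ the weight.
Then $H$ is a rational function and $P_\qq(N;z)=H(1,z)$. This function has a
pole of order at most $\dim N_\QQ$ at $z=1$.
\end{lemma}

\begin{proof}
Filter the Koszul complex $K_\bullet$ of $N$ by $F^jK_i=I^{j-i}K_i$. The
associated graded complex is the Koszul complex of $\gr_IN$, and
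$F^jK_\bullet$ is acyclic for large $j$ by the Artin--Rees lemma, as in
\cite[Ch.~IV, Sec.~A.3]{Ser}. All of this respects the weights. So the
numerator of $P_\qq(N;z)$ may be computed from $G$, and this gives
$P_\qq(N;z)=H(1,z)$.

The bigraded $\Lambda_\qq[x_1,\dots,x_m]$-module $G$ has dimension
$\dim N_\QQ$ and is killed by a power of $\qq$. Filter it by powers of $\qq$,
and replace the relations of each graded piece by their initial terms. This
preserves the Hilbert series and produces modules with monomial presentations.
Hence $H(s,z)$ is a finite sum of terms $s^uz^v/\prod_{i\in S}(1-sz^{a_i})$
with $|S|\le\dim G$. Since the $a_i$ are nonzero, the lemma follows.
\end{proof}

\begin{defn}
Suppose that $\dim N\le D$ and that $\qq$ is isolated for $N$. The
\emph{equivariant multiplicity} of $N$ at $\qq$ is
$$\epsilon^D_\qq(N)=\Bigl[(1-z)^{D-\dim\Lambda/\qq}\,P_\qq(N;z)\Bigr]_{z=1}\in\Q.$$
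\end{defn}

This makes sense because $\dim N_\QQ+\dim\Lambda/\qq\le\dim N$. For the same
reason it vanishes if $\dim N<D$. Let $Z_D(N)$ denote the $D$-dimensional cycle
of $N\otimes_{\An}A$ on $\Spec A$.

\begin{lemma}\label{lem:linear}
Let $N_j$ be finitely many modules of dimension at most $D$, and let $\qq$ be
isolated for each of them. If $\sum c_jZ_D(N_j)=0$, then
$\sum c_j\epsilon^D_\qq(N_j)=0$.
\end{lemma}

\begin{proof}
Each $N=N_j$ has a finite filtration whose quotients are shifts of modules
$\An/\pp$, with $\pp$ a homogeneous prime in the support of $N$. The prime
$\qq$ is isolated for these quotients, and $\epsilon^D_\qq$ is additive and
insensitive to shifts. Therefore
$$\epsilon^D_\qq(N)=\sum_\pp\length(N_\pp)\,\epsilon^D_\qq(\An/\pp),\qquad
Z_D(N)=\sum_\pp\length(N_\pp)\,Z_D(\An/\pp),$$
where $\pp$ runs over those primes that have dimension $D$. By flatness of
$\An\to A$, the cycle $Z_D(\An/\pp)$ is nonzero and each of its components
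contracts to $\pp$. So these cycles are linearly independent.
\end{proof}

\subsection{Passage to the generic fibre}

Let $B$ be an $\OO$-flat graded quotient ring of $\An$ with $\dim B\le D+1$.

\begin{lemma}\label{lem:special}
Let $\qq$ be a prime containing $\varpi$ that is isolated for $B/\varpi$. Then
$$\epsilon^D_\qq(B/\varpi)=\sum_\rr\epsilon^{D+1}_\rr(B)\,
\length\bigl(\Lambda_\qq/(\rr,\varpi)\bigr),$$
where $\rr$ runs over the minimal primes of $B/IB$ with $\varpi\notin\rr$ and
$\dim\Lambda/\rr=\dim\Lambda/\qq+1$.
\end{lemma}

\begin{proof}
The ring $(B/IB)_\qq$ becomes artinian modulo $\varpi$. So its non-maximal
primes are exactly the listed primes $\rr$ that are contained in $\qq$, and the
other $\rr$ contribute zero. For a finitely generated module $H$ over this ring
we have
$$\length(H/\varpi H)-\length(H[\varpi])=\sum_\rr\length(H_\rr)\,
\length\bigl(\Lambda_\qq/(\rr,\varpi)\bigr),$$
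since both sides are additive and they agree on quotients by prime ideals.
Apply this to each $H_i(B)_{w,\qq}$. The long exact sequence attached to
$0\to B\xrightarrow{\varpi}B\to B/\varpi\to0$ then gives the asserted identity
for $P_\qq(B/\varpi;z)$ and the $P_\rr(B;z)$. Multiply it by
$(1-z)^{D-\dim\Lambda/\qq}$ and set $z=1$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $x$ be a closed point of $\Spec(B/IB)[1/p]$ at which $B\otimes_{\An}A$ is
regular of dimension $D$. Let $w_1,\dots,w_c$ be the nonzero weights of the
cotangent space at $x$, with multiplicity. Then $x$ contains a unique minimal
prime $\rr$ of $B/IB$, and $\epsilon^{D+1}_\rr(B)=1/(w_1\cdots w_c)$.
\end{lemma}

\begin{proof}
Regard $x$ as a homogeneous prime of $B$. The rings $B/x^j$ are finite over
$\Lambda$, so $B$ and $B\otimes_{\An}A$ have the same completion at $x$. Thus
$B_x$ is regular. Choose a regular system of parameters $t_1,\dots,t_D$
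consisting of homogeneous elements, where $t_i$ has weight $w_i$ for $i\le c$
and weight $0$ for $i>c$.

We have $t_1,\dots,t_c\in IB$. Conversely, $B_x/(x^j,t_1,\dots,t_c)$ is
concentrated in weight zero for every $j$, so $I$ maps to zero in it. By
Krull's theorem $IB_x=(t_1,\dots,t_c)$. Hence $B/IB$ is regular of dimension
$D-c$ at $x$, the prime $\rr$ is unique, and $\dim\Lambda/\rr=D+1-c$. Moreover
$(\gr_IB)_\rr$ is a polynomial ring in $t_1,\dots,t_c$ over a field. Lemma
\ref{lem:pole} now gives $P_\rr(B;z)=\prod_i(1-z^{w_i})^{-1}$.
\end{proof}

\section{Constant terms of deformation rings}\label{sec:CT}

\subsection{Deformation rings and moduli stacks}

Let $d(\lambda)$ be the number of triples $(\kappa,a,b)$ with
$a,b\in\lambda_\kappa$ and $a>b$, counted with multiplicity. Then
$d(\lambda)\le dn(n-1)/2$, with equality exactly when $\lambda$ is regular. We
use two known results, both valid for arbitrary $\lambda$.

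The first is due to Kisin \cite[Cor.~2.7.7, Th.~3.3.8]{Kis08}. The ring
$R(\lambda,\tau,\rhobar)$ is a reduced $\OO$-flat quotient of the universal
lifting ring. Its points with values in finite $E$-algebras are the potentially
crystalline lifts of type $(\lambda,\tau)$. Its generic fibre is regular of pure
dimension $n^2+d(\lambda)$, or empty.

The second is due to Emerton and Gee \cite[Th.~1.2.1, Secs.~3.2, 4.8]{EG}. The
stack $\X_n$ of projective \'etale $(\varphi,\Gamma)$-modules of rank $n$ has
affine diagonal, and the universal lifting rings are versal rings for it. The
reduced stack $\X_{n,\red}$ is algebraic of dimension $dn(n-1)/2$. The quotient
of a universal lifting ring that it cuts out has dimension $n^2+dn(n-1)/2$, the
term $n^2$ coming from the framing. For each $(\lambda,\tau)$ there is a closed
algebraic substack $\overline{\X}^{\lambda,\tau}$ of $\X_{n,\F}$, of finite type
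and pure dimension $d(\lambda)$, with versal rings
$R(\lambda,\tau,\rhobar)/\varpi$. These versal rings are effective: they come
from morphisms $\Spec R(\lambda,\tau,\rhobar)/\varpi\to\X_n$.

\begin{lemma}\label{lem:numerical}
If $\sum_jc_j\,\mug(\lambda,\tau_j,\rhobar)=0$ for all $\rhobar$, then
$\sum_jc_jZ(\lambda,\tau_j,\rhobar)=0$ for all $\rhobar$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Sec.~8.3]{EG}, which does not use regularity. Let
$\mathcal C$ be an irreducible component of the union of the
$\overline{\X}^{\lambda,\tau_j}$. At a sufficiently general
$\overline{\F}_p$-point $\rhobar'$ of $\mathcal C$, the number
$\mug(\lambda,\tau_j,\rhobar')$ is the multiplicity of $\mathcal C$ in
$\overline{\X}^{\lambda,\tau_j}$ for every $j$. Hence
$\sum c_j[\overline{\X}^{\lambda,\tau_j}]=0$. Now pull this relation back to the
versal ring at $\rhobar$.
\end{proof}

\subsection{The grading}

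Fix $n_i$, $\xi_i$, and a block diagonal $\rhobar=\bigoplus\rhobar_i$ as in the
introduction. Choose topological generators $g_1,\dots,g_h$ of $G_K$, and block
diagonal lifts $\gamma_l\in\GL_n(\OO)$ of the $\rhobar(g_l)$. Let $A$ be the
power series ring over $\OO$ in the entries of $h$ matrices $X_l$ of size $n$.
Sending $X_l$ to $\rho(g_l)-\gamma_l$, where $\rho$ is the universal lift,
presents $R=R(\lambda,\tau,\rhobar)$ as a quotient of $A$.

Give the entries in block $(i,j)$ the weight $\xi_i-\xi_j$. We are then in the
setting of Section \ref{sec:mult}, with $\Lambda$ the power series ring in the
entries of the diagonal blocks. The quotient $R/IR$ parametrizes the block
diagonal lifts in $\Spec R$.

\begin{lemma}\label{lem:graded}
We have $R=B\otimes_{\An}A$, where $B=B(\lambda,\tau)$ is the image of $\An$ in
$R$. The ring $B$ is an $\OO$-flat graded quotient of $\An$.
\end{lemma}

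\begin{proof}
Let $f=\sum_wf_w$ lie in the kernel of $A\to R$, with $f_w\in A_w$. It is enough
to show that each $f_w$ lies in the kernel. Let $x$ be a closed point of
$\Spec R[1/p]$. For $u\in\OO^\times$, conjugation by the block scalar matrix
$(u^{\xi_1},\dots,u^{\xi_r})$ takes $x$ to another lift of $\rhobar$ of the same
type. So $\sum_wf_w(x)u^w=0$ for all such $u$. This Laurent series converges on
the unit circle and has infinitely many zeros there, so all $f_w(x)$ vanish. As
$R$ is reduced and $\OO$-flat, each $f_w$ maps to zero in $R$.
\end{proof}

Put $\delta=\sum_i\bigl(n_i^2+dn_i(n_i-1)/2\bigr)$.

\begin{lemma}\label{lem:dim}
The ring $S=R/(I,\varpi)$ has dimension at most $\delta$.
\end{lemma}

\begin{proof}
By effectivity there is an \'etale $(\varphi,\Gamma)$-module $\mathcal D$ over
$S$ which corresponds, over each artinian quotient of $S$, to the universal block
diagonal lift $\bigoplus\rho_i$. Choose distinct $z_1,\dots,z_r\in\F^\times$. The
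block scalar matrix $(z_1,\dots,z_r)$ defines compatible automorphisms of
$\mathcal D$ over the artinian quotients. The automorphism functor of
$\mathcal D$ is affine and $S$ is complete, so these come from a unique
automorphism of $\mathcal D$, of order dividing $|\F^\times|$.

The eigenspaces of this automorphism give morphisms $\Spec S\to\X_{n_i}$ that
induce the $\rho_i$. On $\Spec S_{\red}$ they factor through $\X_{n_i,\red}$.
Thus $S_{\red}$ is a quotient of the completed tensor product of the versal rings
of the $\X_{n_i,\red}$, and that ring has dimension $\delta$.
\end{proof}

\subsection{The constant term formula}

Put $D=n^2+d(\lambda)$ and $N_\xi=\prod_{i\ne j}(\xi_i-\xi_j)^{n_in_j}$. We view
$C_\xi(\lambda,\tau,\rhobar)$ as a $\delta$-dimensional cycle on
$\Spec\Lambda/\varpi$.

\begin{thm}\label{thm:CTprecise}
Every prime $\qq$ of $\Lambda$ with $\varpi\in\qq$ and $\dim\Lambda/\qq=\delta$
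is isolated for $B(\lambda,\tau)/\varpi$. Summing over these primes, we have
$$C_\xi(\lambda,\tau,\rhobar)=N_\xi\sum_\qq
\epsilon^D_\qq\bigl(B(\lambda,\tau)/\varpi\bigr)\,[\qq].$$
\end{thm}

\begin{proof}
Since $B/IB=R/IR$, the first assertion follows from Lemma \ref{lem:dim}.

A block diagonal lift $\bigoplus V_i$ is potentially crystalline of type
$(\lambda,\tau)$ if and only if the $V_i$ are potentially crystalline of types
$(\lambda^i,\tau_i)$ for some decompositions $\lambda^\bullet$ and
$\tau_\bullet$. So, as a topological space, $\Spec(R/IR)[1/p]$ is the disjoint
union of the generic fibres of the rings
$$R(\lambda^\bullet,\tau_\bullet)=\widehat{\textstyle\bigotimes}_i\,
R(\lambda^i,\tau_i,\rhobar_i).$$
Each of these rings is $\OO$-flat with regular generic fibre, hence reduced. It
has pure dimension $1+\sum_i(n_i^2+d(\lambda^i))$, which equals $\delta+1$
exactly when $\lambda^\bullet$ is regular. The primes $\rr$ in Lemma
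\ref{lem:special} are therefore the minimal primes of the
$R(\lambda^\bullet,\tau_\bullet)$ with $\lambda^\bullet$ regular. For fixed
$(\lambda^\bullet,\tau_\bullet)$, the sum of the corresponding lengths of
$\Lambda_\qq/(\rr,\varpi)$ is the coefficient of $\qq$ in
$Z(\lambda^\bullet,\tau_\bullet,\rhobar)$.

It remains to compute $\epsilon^{D+1}_\rr(B)$. Choose a closed point $x$ of the
generic fibre of $\Lambda/\rr$, corresponding to $V=\bigoplus V_i$. The tangent
space of $R[1/p]$ at $x$ consists of the cocycles of $G_K$ in $\End V$ whose class
lies in $H^1_f(G_K,\End V)$. It is the direct sum of the analogous spaces for the
blocks $W=\Hom(V_j,V_i)$. By \cite[Cor.~3.8.4]{BlK}, the space attached to $W$ has
dimension
$$\dim W-\dim H^0(G_K,W)+\dim H^1_f(G_K,W)
=\dim W+\dim D_{\mathrm{dR}}(W)/\mathrm{Fil}^0.$$
The last term is the number of positive labelled Hodge--Tate weights of $W$. This
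is the number of $(\kappa,a,b)$ with $a\in\lambda^i_\kappa$,
$b\in\lambda^j_\kappa$, and $a>b$. The dual part of the cotangent space has weight
$\xi_i-\xi_j$. By Lemma \ref{lem:regular},
$$\epsilon^{D+1}_\rr(B)=\frac1{N_\xi\,e_\xi(\lambda^\bullet)},$$
and the theorem follows from Lemma \ref{lem:special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CT}]
Cycles of different dimensions are independent, so we may assume that all
$d(\lambda_j)$ are equal. Now combine Theorem \ref{thm:CTprecise} with Lemma
\ref{lem:linear}.
\end{proof}

\section{Wild twists of types}\label{sec:types}

\subsection{A family of types}

Write $\KK=\GL_n(\OO_K)$. Let $T=(k^\times)^r$, embedded in $\KK$ as block scalar
matrices by the Teichm\"uller lift. The normalization of the inertial
correspondence plays no role below, since passing to duals preserves linear
relations.

For each $i$ choose a supercuspidal representation $\pi_i$ of $\GL_{n_i}(K)$ that
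is not isomorphic to its twist by any nontrivial unramified character.
Equivalently, its Langlands parameter is irreducible on inertia. A simple
supercuspidal representation will do, and for $n_i=1$ we take the trivial
character. Let $(J_i,\theta_i)$ be a maximal simple type in $\pi_i$. By
\cite[(6.2.5)]{BK93}, the field attached to this type is totally ramified of
degree $n_i$ over $K$. So $J_i=k^\times\times J_i^1$, where $k^\times$ consists of
scalars and $J_i^1$ is a pro-$p$ group.

For a character $\eta_i$ of $k^\times$, the pair $(J_i,\theta_i\otimes\eta_i)$ is
again a maximal simple type with the same field. Let $\tau_i(\eta_i)$ be the
corresponding inertial type. It is an irreducible representation of $I_K$.

Let $\chi=(\chi_1,\dots,\chi_r)$ be a tuple of characters of $G_K$ of $p$-power
order, regarded also as characters of $K^\times$. The \emph{depth} of $\chi$ is
the least conductor of a ratio $\chi_i/\chi_j$ with $i\ne j$. Characters of the
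cyclotomic $\Z_p$-extension give tuples of arbitrarily large depth. For a
character $\eta=(\eta_i)$ of $T$, put
$$\tau_{\chi,\eta}=\bigoplus_i\tau_i(\eta_i)\otimes\chi_i.$$
We only consider $\chi$ of depth so large that these $r$ summands are pairwise
non-isomorphic for every $\eta$.

Let $(J_\chi,\theta_\chi)$ be the semisimple type of Bushnell and Kutzko attached
to the representations $\pi_i\otimes(\chi_i\circ\det)$, conjugated so that
$J_\chi\subset\KK$. We need the following parts of its construction (see
\cite[Sec.~8]{BK99}, \cite{SZ}, and the account in \cite[Sec.~6]{Sho}).
\begin{itemize}
\item The intersection of $J_\chi$ with the block diagonal subgroup is
$\prod J_i$, on which $\theta_\chi$ is
$\boxtimes_i\bigl(\theta_i\otimes(\chi_i\circ\det)\bigr)$. The representation
$\theta_\chi$ is trivial on the block upper and block lower unipotent elements of
$J_\chi$.
\item We have $J_\chi=T\ltimes J^1_\chi$ with $J^1_\chi$ a pro-$p$ group, and the
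semisimple type for $\tau_{\chi,\eta}$ is $(J_\chi,\theta_\chi\otimes\eta)$.
\item Since the summands of $\tau_{\chi,\eta}$ are distinct,
$\sigma(\tau_{\chi,\eta})=\Ind_{J_\chi}^{\KK}(\theta_\chi\otimes\eta)$.
\end{itemize}

For $t\in T$, let $\KK^t$ be the centralizer of $t$ in $\KK$, and put
$m_\chi(t)=[\KK^t:\KK^t\cap J_\chi]$.

\begin{lemma}\label{lem:brauer}
In the complexified Grothendieck group of $\overline{\F}_p$-representations of
$\GL_n(k)$, the element
$$m_\chi(t)^{-1}\sum_\eta\eta(t)^{-1}\,[\sigmabar(\tau_{\chi,\eta})]$$
is independent of $\chi$.
\end{lemma}

\begin{proof}
It suffices to compute the character of
$\sum_\eta\eta(t)^{-1}\sigma(\tau_{\chi,\eta})$ on elements of $\KK$ of order prime
to $p$. This character is induced from the function on $J_\chi$ that equals
$|T|\operatorname{tr}\theta_\chi$ on $tJ^1_\chi$ and vanishes elsewhere. By the
Schur--Zassenhaus theorem, the elements of $tJ^1_\chi$ of order prime to $p$ are
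conjugate to $t$ in $J_\chi$. So, among elements of order prime to $p$, the induced
function is supported on the conjugacy class of $t$. Its value there is
$m_\chi(t)\,|T|\operatorname{tr}\theta_\chi(t)$. Finally,
$\operatorname{tr}\theta_\chi(t)=\prod_i\operatorname{tr}\theta_i(t_i)$ does not
depend on $\chi$, because the $\chi_i$ are trivial on $k^\times$.
\end{proof}

Call $t\in T$ \emph{singular} if $t_i=t_j$ for some $i\ne j$.

\begin{lemma}\label{lem:growth}
If $t$ is singular, then $m_\chi(t)$ tends to infinity with the depth of $\chi$.
\end{lemma}

\begin{proof}
Suppose that $t_i=t_j$. Choose one standard basis vector in block $i$ and one in
block $j$. They determine a copy of $\mathrm{SL}_2(\OO_K)$ inside $\KK^t$. If
$m_\chi(t)\le M$, then $J_\chi$ contains the upper and lower unipotent matrices in
this copy whose off-diagonal entry lies in $M!\,\OO_K$, and $\theta_\chi$ is trivial
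on them. For $b,c\in pM!\,\OO_K$ and $y=1+bc$ we have
$$\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\c/y&1\end{pmatrix}
\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}
\begin{pmatrix}1&b/y\\0&1\end{pmatrix}.$$
So $\mathrm{diag}(y,y^{-1})$ lies in the kernel of $\theta_\chi$ for all
$y\in1+(pM!)^2\OO_K$. The kernels of $\theta_i$ and $\theta_j$ are open and do not
depend on $\chi$. It follows that $\chi_i(y)=\chi_j(y)$ on a neighbourhood of $1$
that depends only on $M$. This bounds the depth of $\chi$.
\end{proof}

\subsection{A necessary condition for a formula}

Let $W$ be the group of permutations $w$ of $\{1,\dots,r\}$ with $n_{w(i)}=n_i$ for
all $i$. Write $\tau_\bullet(w,\eta)$ for the tuple whose $i$th entry is
$\tau_{w(i)}(\eta_{w(i)})$.

\begin{prop}\label{prop:vanish}
Suppose that $\lambda$ admits a Breuil--M\'ezard formula. Then for every singular
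$t\in T$, every $\xi$, and every $\rhobar=\bigoplus\rhobar_i$, we have
\begin{equation}\label{eq:vanish}
\sum_\eta\eta(t)^{-1}\sum_{w\in W}\ \sum_{\lambda^\bullet\ \mathrm{regular}}
\frac{Z(\lambda^\bullet,\tau_\bullet(w,\eta),\rhobar)}{e_\xi(\lambda^\bullet)}=0.
\end{equation}
\end{prop}

\begin{proof}
Denote the left-hand side by $Y$. The type $\tau_{\chi,\eta}$ is a sum of $r$
distinct irreducible representations. So each entry of a decomposition is a single
summand, and the decompositions are indexed by $W$. Twisting by a character of
$p$-power order is an automorphism of the universal lifting ring of $\rhobar_i$ that
is the identity modulo $\varpi$. It therefore does not change the cycle of a special
fibre. Thus, for every $\chi$,
$$\sum_\eta\eta(t)^{-1}C_\xi(\lambda,\tau_{\chi,\eta},\rhobar)=Y.$$

By Lemma \ref{lem:growth} we can choose $\chi$ and $\chi'$ with
$m_\chi(t)\ne m_{\chi'}(t)$. Lemma \ref{lem:brauer} gives the relation
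$$\sum_\eta\eta(t)^{-1}\Bigl(m_{\chi'}(t)\,[\sigmabar(\tau_{\chi,\eta})]
-m_\chi(t)\,[\sigmabar(\tau_{\chi',\eta})]\Bigr)=0.$$
By hypothesis the multiplicities $\mug$ satisfy the same relation at every residual
representation. By Lemma \ref{lem:numerical} so do the cycles, and by Theorem
\ref{thm:CT} so do their constant terms. That is,
$\bigl(m_{\chi'}(t)-m_\chi(t)\bigr)Y=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Constant multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:general}(1) and Theorem \ref{thm:Qp}]
Let $r$ be the largest multiplicity in $\lambda_\kappa$, and for $1\le i\le r$ let
$n_i$ be the number of distinct elements of multiplicity at least $i$. These numbers
do not depend on $\kappa$. We have $r\ge2$ because $\lambda$ is not regular.

There is exactly one regular decomposition $\lambda^\bullet$ with these ranks.
Indeed, $\lambda^1_\kappa$ must contain each distinct element of $\lambda_\kappa$
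once. Inductively, $\lambda^i_\kappa$ is the set of elements of multiplicity at
least $i$.

Take $t=1$, which is singular. The left-hand side of \eqref{eq:vanish} is then
$e_\xi(\lambda^\bullet)^{-1}$ times a sum of effective cycles. It is enough to choose
the $\rhobar_i$ so that one of these cycles is nonzero.

Extend $\tau_i(1)$ to a representation of the Weil group, and equip the
corresponding $\varphi$-module with descent data with any filtration of type
$\lambda^i$. After an unramified twist its Hodge and Newton numbers agree. It has no
proper nonzero subobjects, because $\tau_i(1)$ is irreducible, so it is weakly
admissible. By \cite{CF} it comes from a potentially crystalline representation of
type $(\lambda^i,\tau_i(1))$. Let $\rhobar_i$ be the reduction of a stable lattice.
Then the term with $\eta=1$ and $w=1$ is nonzero, so \eqref{eq:vanish} fails.
\end{proof}

\subsection{Principal series types}

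Now take $r=n$ and all $n_i=1$. By class field theory, the restriction to inertia
of a mod $p$ character of $G_K$ is a character of $k^\times$, which we identify with
its Teichm\"uller lift. Let $\omega_\kappa$ arise in this way from a crystalline
character of weight $1$ at $\kappa$ and weight $0$ elsewhere. It is a fundamental
character, so it maps $k^\times$ bijectively onto the $(q-1)$st roots of unity.
Define
$$F_\kappa(z_1,\dots,z_n)=\sum_a
\frac{z_1^{a_1}\cdots z_n^{a_n}}{\prod_{a_i>a_j}(\xi_i-\xi_j)},$$
where $a=(a_1,\dots,a_n)$ runs over the distinct orderings of $\lambda_\kappa$.

\begin{lemma}\label{lem:torus}
If $\lambda$ admits a Breuil--M\'ezard formula, then
$\prod_\kappa F_\kappa(\omega_\kappa(t))=0$ for every singular
$t\in(k^\times)^n$ and every $\xi$.
\end{lemma}

\begin{proof}
Let $\psi=(\psi_i)$ be a character of $T$, and choose $\rhobar_i$ restricting to
$\psi_i$. A decomposition $\lambda^\bullet$ is a choice of ordering
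$(a_{\kappa,i})_i$ of each $\lambda_\kappa$, and it is automatically regular. The
cycle $Z(\lambda^\bullet,\tau_\bullet(w,\eta),\rhobar)$ vanishes unless
$\psi_i=\eta_{w(i)}\prod_\kappa\omega_\kappa^{a_{\kappa,i}}$ for all $i$. In that
case it is the locus of unramified twists of the $\rhobar_i$, with multiplicity one.
Writing $t^w=(t_{w(i)})_i$, we find that \eqref{eq:vanish} becomes
$$\sum_{w\in S_n}\psi(t^w)^{-1}\prod_\kappa F_\kappa(\omega_\kappa(t^w))=0.$$
Multiply by $\psi(t)$ and sum over $\psi$. Only the terms with $t^w=t$ remain.
\end{proof}

\begin{remark}
If some $\lambda_\kappa$ has no repeated element, then $F_\kappa$ is antisymmetric
in $z$, and the conclusion of Lemma \ref{lem:torus} holds automatically. This is why
the argument does not conflict with the Breuil--M\'ezard conjecture.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Write $F_{n,s}$ for the function $F_\kappa$ when $\lambda_\kappa$ consists of $s$
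ones and $n-s$ zeros. Suppose that the $z_i$ are nonzero and that
$z_{2i-1}\ne z_{2i}$ for all $i\le n/2$. We claim that $F_{n,s}(z)$ is then a nonzero
rational function of $\xi$. For $s=0$ or $s=n$ it is a monomial in $z$. Otherwise
its residue along $\xi_1=\xi_2$ comes from the orderings with $a_1\ne a_2$, and
equals
$$\frac{(-1)^{s-1}(z_1-z_2)}{\prod_{j\ge3}(\xi_1-\xi_j)}\,
F_{n-2,s-1}(z_3,\dots,z_n),$$
where the last factor is formed with $\xi_3,\dots,\xi_n$. The claim follows by
induction.

Since $q>2$, there is $y\ne1$ in $k^\times$. Since $n\ge3$, the element
$t=(y,1,y,1,\dots)$ is singular. By the claim,
$\prod_\kappa F_\kappa(\omega_\kappa(t))$ is a nonzero rational function of $\xi$.
So it is nonzero at some tuple of distinct integers, and Lemma \ref{lem:torus}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
Fix $\xi$, and put $h_\kappa=\max\lambda_\kappa-\min\lambda_\kappa$. Choose an
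ordering $a$ of $\lambda_\kappa$ with $a_1=a_2$. No other ordering has the same
entries $a_3,\dots,a_n$. So the monomial $z^a$ is not cancelled when $F_\kappa$ is
restricted to $z_1=z_2$. This restriction is therefore a monomial times a nonzero
polynomial of total degree at most $nh_\kappa$.

By the Schwartz--Zippel lemma, $F_\kappa(\omega_\kappa(t))$ vanishes for at most a
proportion $nh_\kappa/(q-1)$ of the $t$ with $t_1=t_2$. These proportions have sum
less than $1$. Hence the product in Lemma \ref{lem:torus} is nonzero for some
singular $t$.
\end{proof}

\subsection{Partial weight one}

By Theorem \ref{thm:general}(2), it remains to prove Theorem \ref{thm:BT} for a
non-regular Barsotti--Tate type $\lambda$ of rank two. After twisting by a
crystalline character we may assume that each $\lambda_\kappa$ is $\{0,1\}$ or
$\{0,0\}$, and that the second possibility occurs. We construct a residual
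representation that has a lift of Hodge type $\lambda$ with wild inertial type, but
none with tame type.

Assume that $p$ is odd. Let $e$ be the ramification index of $K$, and let $b$ be the
largest integer less than $pe/(p-1)$. If $e-1=(p-1)m+s$ with $0\le s\le p-2$, then
$b=pm+s+1$. Thus
\begin{equation}\label{eq:b}
p\nmid b,\qquad b\ge e,\qquad b\ge\frac{pe}{p-1}-1.
\end{equation}
For a uniformizer $\pi$ of $K$, put $K_\infty=K(\pi^{1/p^\infty})$. The field of
norms identifies $G_{K_\infty}$ with the absolute Galois group of $k((v))$.

\begin{lemma}\label{lem:class}
There are a uniformizer $\pi$ and a continuous homomorphism $c:G_K\to\Z_p$ with the
following property. The restriction to $G_{K_\infty}$ of its reduction $\cbar$ is the
Artin--Schreier class of an element of $k((v))$ with a pole of order $b$.
\end{lemma}

\begin{proof}
Since $b<pe/(p-1)$ is prime to $p$, class field theory gives
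$\cbar_0\in H^1(G_K,\F_p)$ with upper ramification break $b$. For any $\pi$, the
first ramification break of $K_\infty/K$ is $pe/(p-1)$. So
$\cbar_0|_{G_{K_\infty}}$ also has break $b$ (see \cite[Sec.~3.3]{Win}), and it has
the required form.

A class in $H^1(G_K,\F_p)$ lifts to $\Z_p$ if and only if it kills the $p$-power
roots of unity in $K^\times$. If $\mu_p\not\subset K$ we are done. Otherwise the
liftable classes form a hyperplane. The Kummer classes of uniformizers span
$H^1(G_K,\F_p)$, so we can choose $\pi$ whose class lies outside this hyperplane.
Adding a suitable multiple of that class to $\cbar_0$ makes it liftable, and does not
change its restriction to $G_{K_\infty}$.
\end{proof}

Put $\rhobar_c=\begin{pmatrix}1&\cbar\\0&1\end{pmatrix}$.

\begin{prop}\label{prop:wild}
The representation $\rhobar_c$ has a potentially crystalline lift of Hodge type
$\lambda$.
\end{prop}

\begin{proof}
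Take a crystalline character with $\kappa$-weight $\max\lambda_\kappa$ for all
$\kappa$, and divide it by the Teichm\"uller lift of its reduction. This gives a
potentially crystalline character $\psi\equiv1\pmod\varpi$. Choose a $p$-power root of
unity $\zeta$ such that $\zeta-1$ has smaller valuation than $\varpi$, and put
$\nu=\psi\zeta^{c}$. Then
$$\begin{pmatrix}\nu&(\nu-1)/(\zeta-1)\\0&1\end{pmatrix}$$
is an integral representation conjugate to $\nu\oplus1$, and it reduces to
$\rhobar_c$.
\end{proof}

\begin{prop}\label{prop:tame}
The representation $\rhobar_c$ has no potentially semistable lift of Hodge type
$\lambda$ and tame inertial type.
\end{prop}

\begin{proof}
Put $e'=q^2-1$ and $\pi_L=\pi^{1/e'}$, and let $L$ be the unramified quadratic
extension of $K(\pi_L)$, with residue field $l$. Choose $p$-power roots of $\pi_L$
compatibly with those of $\pi$. The corresponding field of norms is $l((u))$, with
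$u^{e'}=v$. Over it $\cbar$ is the class of an element with a pole of order $N=e'b$,
which is prime to $p$.

A lift of tame type becomes semistable over $L$. Let $\MM$ be the reduction modulo
$\varpi$ of its Breuil--Kisin module \cite[Lems.~1.2.2, 2.1.15]{Kis06}. It is a direct
sum of free $\F[[u]]$-modules $\MM_i$ of rank two, indexed cyclically by the
embeddings $l\to\F$, with Frobenius maps $\varphi:\MM_{i-1}\to\MM_i$. The $u$-adic
valuation $h_i$ of the determinant of this map is the sum of the Hodge--Tate weights
at the $ee'$ embeddings of $L$ above one embedding of $l$. Hence $h_i\le ee'$ for all
$i$, and $h_{i_0}\le(e-1)e'$ for some $i_0$.

The \'etale $\varphi$-module $\MM[1/u]$ is an extension of the trivial module by
itself with class $\pm\cbar$. So each $\MM_i[1/u]$ has a basis $f_1,f_2$ with
$\varphi(f_1)=f_1$ and $\varphi(f_2)=f_2+x_if_1$, where every $x_i\in\F((u))$ has a
pole of order exactly $N$. The lattice $\MM_i$ has a basis
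$$u^{\alpha_i}f_1,\qquad u^{\beta_i}(f_2+y_if_1),$$
with $y_i\in\F((u))$. Put $s_i=\alpha_i+\beta_i$ and
$z_i=x_i+y_{i-1}(u^p)-y_i$.

Stability under $\varphi$ gives $p\alpha_{i-1}\ge\alpha_i$ for all $i$, and hence
$\alpha_i\ge0$. It also gives $u^{p\beta_{i-1}}z_i\in u^{\alpha_i}\F[[u]]$. Since
$ps_{i-1}-s_i=h_i$, the order of the pole of $z_i$ is at most
$$p\beta_{i-1}-\alpha_i\le ps_{i-1}=\sum_{j\ge0}p^{-j}h_{i+j}.$$
By \eqref{eq:b}, this is at most $pee'/(p-1)<pN$ for every $i$. For $i=i_0$ it is
strictly less than $pee'/(p-1)-e'\le N$, because the term $h_{i_0}$ recurs in the sum.

Let $N'$ be the largest order of a pole of any $y_i$. If $N'\ge N$, then some $z_i$
has a pole of order $pN'\ge pN$, which is impossible. So $N'<N$. All exponents in
$y_{i-1}(u^p)$ are divisible by $p$, and $N$ is not. It follows that the coefficient
of $u^{-N}$ in $z_{i_0}$ equals its coefficient in $x_{i_0}$, which is nonzero. This
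contradicts the bound for $i=i_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BT}]
Suppose that $\lambda$, as above, admits a full formula. Every irreducible
representation of $\GL_2(k)$ in characteristic zero has the form $\sigma(\tau)$ or
$\sigma^{\st}(\tau)$ with $\tau$ tame. By Brauer's theorem the reductions of these
representations span the Grothendieck group of mod $p$ representations. Proposition
\ref{prop:tame} therefore forces $\mu_a(\rhobar_c)=0$ for all $a$. Then
$\mug(\lambda,\tau,\rhobar_c)=0$ for every $\tau$, contrary to Proposition
\ref{prop:wild}.
\end{proof}

\begin{thebibliography}{BBH+23}

\bibitem[Bar23a]{Bar1}
Robin Bartlett, \emph{Irreducibility of some crystalline loci with irregular
Hodge--Tate weights}, arXiv:2311.11989.

\bibitem[Bar23b]{Bar2}
Robin Bartlett, \emph{Cycles relations in the affine Grassmannian and applications
to Breuil--M\'ezard for $G$-crystalline representations}, preprint, 2023.

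\bibitem[BBH+23]{BBH}
Rebecca Bellovin, Neelima Borade, Anton Hilado, Kalyani Kansal, Heejong Lee, Brandon
Levin, David Savitt, and Hanneke Wiersema, \emph{Irregular loci in the Emerton--Gee
stack for $\mathrm{GL}_2$}, arXiv:2309.13665.

\bibitem[BK90]{BlK}
Spencer Bloch and Kazuya Kato, \emph{$L$-functions and Tamagawa numbers of motives},
The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, pp.~333--400.

\bibitem[BK93]{BK93}
Colin Bushnell and Philip Kutzko, \emph{The admissible dual of $\mathrm{GL}(N)$ via
compact open subgroups}, Ann. of Math. Studies, vol.~129, Princeton, 1993.

\bibitem[BK99]{BK99}
Colin Bushnell and Philip Kutzko, \emph{Semisimple types in $\mathrm{GL}_n$},
Compositio Math. \textbf{119} (1999), 53--97.

\bibitem[BLL26]{BLL}
Robin Bartlett, Bao V. Le Hung, and Brandon Levin, \emph{Resolutions of spaces of
crystalline representations and modularity}, with an appendix by Andrea Dotto,
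arXiv:2604.17466.

\bibitem[BM02]{BM}
Christophe Breuil and Ariane M\'ezard, \emph{Multiplicit\'es modulaires et
repr\'esentations de $\mathrm{GL}_2(\Z_p)$ et de $\mathrm{Gal}(\overline{\Q}_p/\Qp)$
en $\ell=p$}, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem[Bri97]{Bri}
Michel Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups
\textbf{2} (1997), 225--267.

\bibitem[CDT99]{CDT}
Brian Conrad, Fred Diamond, and Richard Taylor, \emph{Modularity of certain
potentially Barsotti--Tate Galois representations}, J. Amer. Math. Soc. \textbf{12}
(1999), 521--567.

\bibitem[CF00]{CF}
Pierre Colmez and Jean-Marc Fontaine, \emph{Construction des repr\'esentations
$p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem[EG23]{EG}
Matthew Emerton and Toby Gee, \emph{Moduli stacks of \'etale
$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math.
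Studies, vol.~215, Princeton, 2023.

\bibitem[FL23]{FL}
Tony Feng and Bao V. Le Hung, \emph{Mirror symmetry and the Breuil--M\'ezard
conjecture}, preprint, 2023.

\bibitem[GK14]{GK}
Toby Gee and Mark Kisin, \emph{The Breuil--M\'ezard conjecture for potentially
Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014), e1.

\bibitem[Kis06]{Kis06}
Mark Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry
and number theory, Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~459--496.

\bibitem[Kis08]{Kis08}
Mark Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc.
\textbf{21} (2008), 513--546.

\bibitem[Kis09]{Kis09}
Mark Kisin, \emph{The Fontaine--Mazur conjecture for $\mathrm{GL}_2$}, J. Amer. Math.
Soc. \textbf{22} (2009), 641--690.

\bibitem[KLS26]{KLS}
Kalyani Kansal, Brandon Levin, and David Savitt, \emph{Inclusions between $p$-bounded
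crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem[Pa\v{s}15]{Pas}
Vytautas Pa\v{s}k\=unas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J.
\textbf{164} (2015), 297--359.

\bibitem[Ros89]{Ros}
Wulf Rossmann, \emph{Equivariant multiplicities on complex varieties}, Ast\'erisque
\textbf{173--174} (1989), 313--330.

\bibitem[Sav05]{Sav}
David Savitt, \emph{On a conjecture of Conrad, Diamond, and Taylor}, Duke Math. J.
\textbf{128} (2005), 141--197.

\bibitem[Ser00]{Ser}
Jean-Pierre Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[Sho18]{Sho}
Jack Shotton, \emph{The Breuil--M\'ezard conjecture when $l\ne p$}, Duke Math. J.
\textbf{167} (2018), 603--678.

\bibitem[SZ99]{SZ}
Peter Schneider and Ernst-Wilhelm Zink, \emph{$K$-types for the tempered components of
a $p$-adic general linear group}, J. Reine Angew. Math. \textbf{517} (1999), 161--208.

\bibitem[Win83]{Win}
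Jean-Pierre Wintenberger, \emph{Le corps des normes de certaines extensions infinies
de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983),
59--89.

\end{thebibliography}
\end{document}
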